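\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\COV}{\mathrm{COV}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Set}{\texttt{Set}}
\newcommand{\Elt}{\texttt{Element}}
\newcommand{\Ratio}{\texttt{Ratio}}
\newcommand{\Coin}{\texttt{Coin}}

\title{Sublinear Time Estimation of Facility Location Cost\\ with the Optimal Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a set of $n$ points in an arbitrary metric space, accessed through distance queries. Every point is a client, and may be opened as a facility at a given positive cost. B\u{a}doiu, Czumaj, Indyk and Sohler (2005) showed that for equal opening costs the optimal facility location cost can be estimated within a constant factor in sublinear, that is $o(n^2)$, time, and that for unrestricted costs no finite factor is possible. Our main result is that factor $\gamma+\epsilon$ can be achieved in time $n^{2-\mathrm{poly}(\epsilon)}$ whenever the opening costs are within a factor $n^{o(1)}$ of each other. Here $\gamma=1.463\ldots$ is the Guha--Khuller constant, the best ratio attainable in polynomial time unless $\mathrm{P}=\mathrm{NP}$. We then show unconditionally that factor $\gamma-\epsilon$ requires $\Omega(n^2)$ queries, even for costs within a constant factor of each other. The algorithm estimates the standard linear program within $1\pm\epsilon$. It is based on a recursive procedure that samples exactly from the iterates of a multiplicative weights algorithm without computing them. Additionally, we estimate the $k$-median and $k$-means linear programs in truly subquadratic time for all $k$, given a slack of $\epsilon k$ centers.
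\end{abstract}

\section{Introduction}

We study how accurately the cost of metric facility location can be estimated without reading most of the distances. The input is a metric space $(V,d)$ on $n$ points and an opening cost $f_i>0$ for each $i\in V$. The quantity of interest is
\[
\OPT=\min_{\emptyset\ne S\subseteq V}\ \sum_{i\in S}f_i+\sum_{j\in V}\min_{i\in S}d(i,j).
\]
The costs are given explicitly, and each distance must be queried. The input has size $\Theta(n^2)$, so a running time of $o(n^2)$ is sublinear. We write $K=\max_i f_i/\min_i f_i$, and call $Z$ a \emph{factor-$\alpha$ estimate} if $\OPT\le Z\le\alpha\,\OPT$.

Facility location models the placement of warehouses and servers. With equal opening costs it is also the Lagrangian form of $k$-median, so its value measures how well a data set can be clustered. One would like to learn this value before paying for a clustering, particularly when individual distances are expensive to evaluate.

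When the whole input may be read, the problem is now well understood. Guha and Khuller \cite{GK99} showed that it is hard to beat
\[
\gamma=1.463\ldots,\qquad\text{the solution of }\gamma=1+2e^{-\gamma}.
\]
A sequence of algorithms beginning with \cite{STA97} reached $1.488$ \cite{Li13}, and recent work on $k$-median gives $\gamma+\epsilon$ \cite{OAI26,BGH26}. Hajiaghayi, Mahdian and Mirrokni \cite{HMM26} show that the integrality gap of the standard linear program is exactly $\gamma$, and obtain factor $\gamma+\epsilon$ in $O(n^2/\epsilon^2)$ time. Quadratic time is needed to output a solution of any constant quality, even for $K=1$ \cite{Tho03}.

The value alone can be much cheaper. B\u{a}doiu, Czumaj, Indyk and Sohler \cite{BCIS05} gave a constant factor estimate for $K=1$ in $O(n\log^2n)$ time. They also proved that for unrestricted costs every finite factor needs $\Omega(n^2)$ queries, so some bound on $K$ must be assumed. Their algorithm estimates a sum of radii which is itself only a constant factor proxy for $\OPT$, and additional samples do not remove this loss. We know of no later sublinear algorithm with a better guarantee in general metrics. In contrast, $(1+\epsilon)$-estimates are known for the average distance \cite{Ind99} and the minimum spanning tree \cite{CS09}, and tight query bounds have recently been obtained for Steiner tree \cite{MRTV26}.

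Can a sublinear algorithm be as accurate as the best polynomial time algorithm? Can it be more accurate, if we count only its queries? We answer both questions.

\subsection{Our Results}

Our main result is a $(1\pm\epsilon)$-estimate of the standard linear program in time $O(n^{2-\delta})$, where $\delta=\Omega(\epsilon^4/\log(1/\epsilon))$, for every metric and all $K\le n^\delta$ (Theorem \ref{thm:main}). By the integrality gap bound of \cite{HMM26}, this gives a factor-$(\gamma+\epsilon)$ estimate of $\OPT$ (Corollary \ref{cor:main}).

We next show that the ratio cannot be improved. For every $\epsilon>0$ there is a constant $K$ for which a factor-$(\gamma-\epsilon)$ estimate needs $\Omega(n^2)$ queries, regardless of computation time (Theorem \ref{thm:lower}). Thus, for any bound $K(n)$ that tends to infinity and is $n^{o(1)}$, \emph{the threshold for sublinear estimation is exactly $\gamma$}. For $K=1$ the lower bound we obtain is $1.278\ldots$. In that special case we therefore place the threshold between $1.278\ldots$ and $\gamma$, but do not determine it.

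The algorithm for the linear program also works when distances are raised to a fixed power, and we apply it to $k$-median and $k$-means. Finding an approximate $k$-median solution takes $\Omega(nk)$ queries \cite{MP04}, which is quadratic for large $k$. Allowing a slack of $\epsilon k$ centers, we estimate both linear programs within $1-\epsilon$, for all $k$ at once, in truly subquadratic time on metrics of polynomial aspect ratio (Theorem \ref{thm:kmedian}).

The main tool is a result on covering which makes no metric assumption (Theorem \ref{thm:cover}). For fractional set cover with penalties, when degrees and weight ratios are at most $\Delta$, it estimates the optimum up to $\epsilon$ times the total penalty using $\Delta^{\mathrm{poly}(1/\epsilon)}$ local probes.

\section{Technical Overview}

Fix a constant $z\ge1$, and let $c_{ij}=d(i,j)^z$ and $c(j,S)=\min_{i\in S}c_{ij}$. Facility location is the case $z=1$. We rescale so that $1\le f_i\le K$. We write $B(j,r)$ for the closed ball of radius $r$ around $j$, $y(S)=\sum_{i\in S}y_i$, and $(u)_+=\max(u,0)$. A query, an arithmetic operation and a uniform random number each take unit time. Constants in running times may depend on $\epsilon$ and $z$, and $\widetilde O$ hides polylogarithmic factors. The standard relaxation is
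\[
\LP=\min\Big\{\sum_if_iy_i+\sum_{i,j}c_{ij}x_{ij}\ :\ \sum_ix_{ij}=1,\quad 0\le x_{ij}\le y_i\Big\}.
\]
Let $\LP(p)$ be its value when client $j$ may leave any fraction of its demand unassigned, at a penalty of $p_j$ per unit. For fixed $y$, a client uses facilities in order of distance. Therefore $\LP(p)=\min_{y\ge0}\Phi_p(y)$, where
\begin{equation}\label{eq:phi}
\Phi_p(y)=\sum_if_iy_i+\sum_j\int_0^{p_j}\Big(1-\sum_{i:\,c_{ij}\le u}y_i\Big)_+du .
\end{equation}
By linear programming duality,
\begin{equation}\label{eq:dual}
\LP(p)=\max\Big\{\sum_j\alpha_j\ :\ 0\le\alpha_j\le p_j,\quad \sum_j(\alpha_j-c_{ij})_+\le f_i\ \text{ for all } i\Big\}.
\end{equation}
Note that $\LP(p)\le\LP(\infty)=\LP$ and that $\LP\ge1$.

We begin by assigning each client a radius, in the manner of Mettu and Plaxton \cite{MP03}. By the triangle inequality, the radius bounds the client's contribution to both the primal and the dual. Coarse estimates of the radii can be found by uniform sampling \cite{BCIS05}. We sample clients according to these estimates, and oversample to make up for their inaccuracy, as is done with row norms of distance matrices in \cite{BW18}. About $K\cdot\LP$ clients preserve the value of the program. This suffices when $\LP\le n/D$, where $D$ is a small power of $n$.

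The difficulty is the case $\LP\ge n/D$, in which the sample could be all of $V$. Here we can afford to open a random $\epsilon/(KD)$ fraction of the points, together with all facilities that remain attractive to many clients. What is left is a covering problem of degree $\Delta=\mathrm{poly}(KD\log n)$, in which listing a neighborhood takes $n\cdot\mathrm{poly}(\Delta)$ time. Since $\Delta$ is a power of $n$, we may list only $\mathrm{poly}(\Delta)$ neighborhoods. Simulating the distributed algorithms of \cite{KMW06} as in \cite{PR07} takes quasi-polynomially many, as do the local algorithms for greedy set cover in \cite{GMRV20,MRRS26}. A quasi-polynomial bound would save only a factor $n^{o(1)}$.

To overcome this, we design a deterministic multiplicative weights process, of the kind used for positive linear programs in \cite{LN93,AK09}, that runs for $O(\log\Delta)$ rounds. We never compute its weights. Instead, we give a procedure that samples a neighbor of a given set or element in proportion to the weights at round $t$. We include a dummy neighbor of fixed weight, and choose the update rule to be an affine function of the probability of drawing the dummy. Rejection sampling then produces an \emph{exact} sample for round $t+1$ from a constant expected number of samples for round $t$. The total cost is $2^{O(\log\Delta)}$, and no error accumulates between rounds. Recursive filtering of samples goes back to Schapire \cite{Sch90}, and a recursion with constant growth per level is used for constant factor matching estimates in \cite{KMNT20}. Generating exact coins from coins of unknown bias is the subject of Bernoulli factories \cite{KO94,DHKN17}.

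Lastly, the lower bound plants a nearly perfect cover in a random set system, in such a way that any small constant fraction of the elements looks exactly random. This follows the method of Bogdanov, Obata and Trevisan \cite{BOT02}, with a pairwise independent distribution as in \cite{BGMT12}. We show that the Guha--Khuller reduction turns these systems into metrics in which each discovered element costs $\Omega(n)$ queries on average.

\section{Radius Estimation}

\begin{framed}
\noindent\textbf{Algorithm 1: Radius Estimation.}\\
\textbf{Input:} A point $j$.
\begin{enumerate}
\item Set $u=1/n$. Let $C_0$ be a large absolute constant.
\item While $u<1$: draw $\lceil C_0nu\ln n\rceil$ independent uniform points $i$. If the fraction with $c_{ij}\le u$ is at least $3/(2nu)$, leave the loop. Otherwise double $u$.
\end{enumerate}
\textbf{Output:} $s_j=u$.
\end{framed}

We use two radii. The first reflects the opening costs, and can be computed exactly from the $n$ distances to $j$. The second ignores them, and is the one that Algorithm 1 estimates.

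\begin{definition}(Radii.)
For $j\in V$, let
\[
\rho_j=\min\Big\{r>0: r^z|B(j,r)|\ge\min_{i\in B(j,r)}f_i\Big\},\qquad
a_j=\min\big\{u>0: u\,|\{i:c_{ij}\le u\}|\ge1\big\},
\]
and let $p_j^*=(5\rho_j)^z$.
\end{definition}

Both conditions are monotone, and the minima exist because balls are closed. Directly from the definitions,
\begin{equation}\label{eq:radii}
1/n\le a_j\le1\qquad\text{and}\qquad a_j\le\rho_j^z\le Ka_j .
\end{equation}
Sums of such radii are used to bound the optimum in \cite{BCIS05,BHP12}, and radii are used as penalties in \cite{HMM26}. We prove the version that we need.

\begin{lemma}(Radii as Penalties.)\label{lem:radii}
We have $\sum_j\rho_j^z\le3^z\LP$ and $\LP(p^*)=\LP$. Further, the relaxation has an optimal solution in which each client $j$ has connection cost at most $p_j^*$.
\end{lemma}
\begin{proof}
We check that $\alpha_j=(\rho_j/3)^z$ is dual feasible. Fix $i$. Only the clients in $J=\{j:d(i,j)<\rho_j/3\}$ contribute to its constraint. Let $j\in J$ have the largest radius, and let $r=2\rho_j/3$. The ball $B(j,r)$ contains $J$ and $i$. Since $r<\rho_j$, we have $\sum_{j'\in J}\alpha_{j'}\le r^z|B(j,r)|<f_i$. This proves the first claim.

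Next, let $y$ minimize $\Phi_{p^*}$, and call $j$ \emph{deficient} if $y(B(j,5\rho_j))<1$. Suppose there is a deficient client. Take one, $j$, whose radius $\rho=\rho_j$ is smallest, and let $\beta=1-y(B(j,5\rho))>0$. Every $j'\in B(j,\rho)$ satisfies $y(B(j',4\rho))\le1-\beta$. Hence $5\rho_{j'}>4\rho$, as otherwise $j'$ would be deficient with a smaller radius.

Now increase $y_i$ by $\beta$, where $i$ is the cheapest facility in $B(j,\rho)$. For every $j'\in B(j,\rho)$, the integrand in \eqref{eq:phi} drops by $\beta$ on the interval $[(2\rho)^z,(4\rho)^z]$, which lies below $p_{j'}^*$. The saving is at least
\[
\beta(4^z-2^z)\rho^z|B(j,\rho)|\ge2\beta f_i ,
\]
which contradicts the optimality of $y$. So no client is deficient, and $\Phi_\infty(y)=\Phi_{p^*}(y)\le\LP$. The remaining claims follow.
\end{proof}

\begin{lemma}(Radius Estimation.)\label{lem:estimate}
Algorithm 1 takes $O(ns_j\log n)$ time, and $s_j<2$. With probability $1-O(n^{-3})$, we have $a_j\le s_j\le4a_j$.
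\end{lemma}
\begin{proof}
The sample sizes grow geometrically, which gives the running time. If $u<a_j$, a uniform point satisfies $c_{ij}\le u$ with probability less than $1/(nu)$. If $u\ge2a_j$, this probability is at least $2/(nu)$. By Chernoff and union bounds, with the stated probability no test with $u<a_j$ passes, and every test with $u\ge2a_j$ passes. The claim follows, since $1/n\le a_j\le1$.
\end{proof}

\section{Cost-Preserving Client Sampling}

We now show that these estimates suffice when their sum is small. We keep all facilities, sample the clients, and solve the smaller program with the following result of Young \cite{You14}.

\begin{theorem}(Fractional Facility Location.)\label{thm:young}
For arbitrary nonnegative opening and connection costs, the facility location linear program with $n$ facilities and $m\le n$ clients can be solved within a factor $1+\epsilon$ in $O(nm\log(n)/\epsilon^2)$ time.
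\end{theorem}

\begin{lemma}(Cost Preservation.)\label{lem:small}
Given numbers $s_j\ge a_j$ for all $j$, we can compute a value in $(1\pm3\epsilon)\LP$, with probability $1-O(1/n)$, in expected time $\widetilde O(nK\sum_js_j)$.
\end{lemma}
\begin{proof}
Let $\tau=9\epsilon^{-2}\ln n$. Keep client $j$ independently with probability $\pi_j=\min(1,\tau5^zKs_j)$, and give it connection costs $c_{ij}/\pi_j$. Let $\LP'$ be the value of the resulting program. By \eqref{eq:radii}, $\pi_j\ge\min(1,\tau p_j^*)$.

Consider any fixed numbers $v_j\in[0,p_j^*]$ with $\sum_jv_j\le M$, where $M\ge1$. The sum of $v_j/\pi_j$ over the kept clients has mean $\sum_jv_j$, and each of its non-constant terms lies in $[0,1/\tau]$. By a Chernoff bound, it is within $\epsilon M$ of its mean except with probability $2e^{-\epsilon^2\tau M/3}\le2n^{-3}$.

We first apply this to the connection costs of the optimal solution in Lemma \ref{lem:radii}, with $M=\LP$. This gives $\LP'\le(1+\epsilon)\LP$.

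By Lemma \ref{lem:radii} and \eqref{eq:dual}, there is a dual solution of value $\LP$ with $\alpha_j\le p_j^*$. We apply the bound to $v_j=\alpha_j$ with $M=\LP$, and for each $i$ to $v_j=(\alpha_j-c_{ij})_+$ with $M=f_i$. Let $\alpha_j'=\alpha_j/((1+\epsilon)\pi_j)$. Then for every $i$,
\[
\sum_{j\text{ kept}}\Big(\alpha_j'-\frac{c_{ij}}{\pi_j}\Big)_+\le\frac1{1+\epsilon}\sum_{j\text{ kept}}\frac{(\alpha_j-c_{ij})_+}{\pi_j}\le f_i .
\]
So $\alpha'$ is dual feasible for the sampled program, and $\LP'\ge\frac{1-\epsilon}{1+\epsilon}\LP$. The expected number of kept clients is at most $\tau5^zK\sum_js_j$, and Theorem \ref{thm:young} completes the proof.
\end{proof}

\section{Recursive Sampling of Multiplicative Weights}

In this section we consider a finite system of sets $A_i$ with costs $f_i>0$, over elements $e$ with penalties $\mu_e>0$. Let $N(e)=\{i:e\in A_i\}$, $P=\sum_e\mu_e$ and $F=\sum_if_i$, and define
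\[
\COV=\min_{y\ge0}\ \sum_if_iy_i+\sum_e\mu_e\big(1-y(N(e))\big)_+ .
\]
A \emph{probe} lists either $N(e)$ for a given $e$, or $A_i$ for a given $i$, together with the costs and penalties involved.

\begin{theorem}(Local Estimation of Fractional Covers.)\label{thm:cover}
Suppose that $|A_i|\le\Delta$, $|N(e)|\le\Delta$ and $\mu(A_i)\le Yf_i$ for all $i$ and $e$, where $Y\ge1$. Let $h\ge4$ be an integer, $\eta=1/h$ and $\xi\in(0,1]$. Then there are numbers $\bar w_e\in[0,1]$ such that
\[
\COV-\eta P-\xi F\ \le\ \sum_e\mu_e\bar w_e\ \le\ \COV+9\eta P .
\]
Further, given $e$, we can generate a bit with mean exactly $\bar w_e$ using $\Delta\,(2Y/\xi)^{O(h^4\log h)}$ probes and additional operations in expectation.
\end{theorem}

Let $T=\lceil h^4\ln(2Y/\xi)\rceil$ and $y_i(0)=\xi$. For $t\ge0$, we define
\begin{align*}
L_e(t)&=\sum_{i\in N(e)}y_i(t), & w_e(t)&=\frac1{1+L_e(t)^h},\\
W_i(t)&=\sum_{e\in A_i}\mu_ew_e(t), & R_i(t)&=\frac{h^2W_i(t)}{W_i(t)+h^2f_i},
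\end{align*}
and update
\begin{equation}\label{eq:update}
y_i(t+1)=y_i(t)\big(1+\eta^3(R_i(t)-1)\big).
\end{equation}
Intuitively, $w_e$ is a smooth indicator that $e$ is not yet covered, and $R_i$ is the benefit-to-cost ratio $W_i/f_i$, smoothly capped at $h^2$. In particular, $0\le R_i\le\min(W_i/f_i,h^2)$. A bar denotes the average over $t=0,\dots,T-1$, and this defines $\bar w_e$. Theorem \ref{thm:cover} follows from Lemmas \ref{lem:value} and \ref{lem:sampler} below.

\subsection{Convergence}

\begin{lemma}(Average Ratio.)\label{lem:ratio}
For every $i$, $\bar R_i\le1+4\eta$.
\end{lemma}
\begin{proof}
If $y_i(t)\ge Y$, then $w_e(t)\le1/Y$ for all $e\in A_i$. In that case $R_i(t)\le W_i(t)/f_i\le1$, and $y_i$ does not increase. Since one step multiplies $y_i$ by at most $1+\eta$, we get $y_i(T)\le2Y$.

Let $x=\eta^3(R_i(t)-1)$. Then $|x|\le1/4$, so $\ln(1+x)\ge x-x^2$. Also, $x^2\le\eta^6(R_i(t)^2+1)\le\eta^4(R_i(t)+1)$. Summing over $t$,
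\[
\eta^4T\ \ge\ \ln\frac{y_i(T)}{y_i(0)}\ \ge\ \eta^3T\big((1-\eta)\bar R_i-(1+\eta)\big).
\]
Therefore $\bar R_i\le(1+2\eta)/(1-\eta)\le1+4\eta$, using $\eta\le1/4$.
\end{proof}

Because of the cap, Lemma \ref{lem:ratio} does not say that $\bar w$ is nearly dual feasible. We handle this by charging the rounds in which $W_i/f_i$ is large to the share of the penalties that set $i$ covers in an optimal solution.

\begin{lemma}(Additive Error.)\label{lem:value}
$\COV-\eta P-\xi F\le\sum_e\mu_e\bar w_e\le\COV+9\eta P$.
\end{lemma}
\begin{proof}
We begin with the lower bound. For every $L\ge0$,
\[
(1-L)_+\le\frac{1-L}{1+L^h}+\eta .
\]
For $L\le1$ this follows from $hL^h(1-L)\le(1+L+\dots+L^{h-1})(1-L)\le1$, and for $L>1$ it follows from $L^h\ge h(L-1)$. We evaluate the objective at $y(t)$ and use $\sum_e\mu_ew_eL_e=\sum_iy_iW_i$ to get
\[
\COV\le\sum_e\mu_ew_e(t)+\sum_iy_i(t)\big(f_i-W_i(t)\big)+\eta P .
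\]
By $W_i\ge f_iR_i$ and \eqref{eq:update}, the $i$-th term of the middle sum is at most $h^3f_i(y_i(t)-y_i(t+1))$. This telescopes, so its average over $t$ is at most $h^3f_i\xi/T\le\xi f_i$. The lower bound follows.

For the upper bound, let $y^*$ be optimal and $L_e^*=y^*(N(e))$. Define the share of set $i$ by
\[
g_i=y_i^*\sum_{e\in A_i}\frac{\mu_e}{\max(L_e^*,1)},\qquad\text{so that}\qquad\sum_ig_i=\sum_e\mu_e\min(L_e^*,1)\le P .
\]
Fix $t$ and omit it from the notation. Since $w_e\le(1-L_e^*)_++w_eL_e^*/\max(L_e^*,1)$,
\begin{align*}
\sum_e\mu_ew_e&\le\sum_e\mu_e(1-L_e^*)_++\sum_iy_i^*\sum_{e\in A_i}\frac{\mu_ew_e}{\max(L_e^*,1)}\\
&\le\sum_e\mu_e(1-L_e^*)_++\sum_i\min(y_i^*W_i,\ g_i).
\end{align*}
If $W_i\le hf_i$, then $W_i=\eta^2R_i(W_i+h^2f_i)\le(1+\eta)R_if_i$. Otherwise $R_i\ge h/(1+\eta)$, and so $g_i\le(1+\eta)R_i\,\eta g_i$. In both cases,
\[
\min(y_i^*W_i,\ g_i)\le(1+\eta)R_i\,(f_iy_i^*+\eta g_i).
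\]
We average over $t$ and apply Lemma \ref{lem:ratio}. As $(1+\eta)(1+4\eta)\le1+6\eta\le3$,
\[
\sum_e\mu_e\bar w_e\le\COV+6\eta\sum_if_iy_i^*+3\eta P .
\]
Finally, $\sum_if_iy_i^*\le\COV\le P$, because $y=0$ is feasible.
\end{proof}

\subsection{Exact Sampling}

We define two families of distributions by their unnormalized weights. The symbol $\bot$ is the dummy outcome.
\begin{itemize}
\item $\mathcal S(i,t)$ gives weight $\mu_ew_e(t)$ to each $e\in A_i$, and weight $h^2f_i$ to $\bot$. The probability of an outcome other than $\bot$ is $\eta^2R_i(t)$.
\item $\mathcal E(e,t)$ gives weight $y_{i_1}(t)\cdots y_{i_h}(t)$ to each tuple $(i_1,\dots,i_h)\in N(e)^h$, and weight $1$ to $\bot$. The total weight is $1/w_e(t)$, so the probability of $\bot$ is $w_e(t)$.
\end{itemize}
Since all $y_i(0)$ are equal, we can sample directly from $\mathcal S(i,0)$ or $\mathcal E(e,0)$ with at most $\Delta+1$ probes and $O(\Delta h)$ operations. These are the base cases $\Set(i,0)$ and $\Elt(e,0)$ of Algorithm 2.

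\begin{framed}
\noindent\textbf{Algorithm 2: Recursive Sampling.} Every call uses fresh randomness.
\begin{enumerate}
\item $\Ratio(o,t)$. If $o=\bot$, return $1$. If $o=(i_1,\dots,i_h)$, make one call $\Set(i_l,t)$ for each $l\in[h]$, and let $I_l$ indicate that it did not return $\bot$. Return $\prod_l(1+\eta I_l-\eta^3)$.
\item $\Elt(e,t+1)$. Repeat: draw $o\gets\Elt(e,t)$ and $X\gets\Ratio(o,t)$, and return $o$ with probability $X/3$.
\item $\Coin(e,t)$. Repeat: draw $o\gets\Elt(e,t)$, $X\gets\Ratio(o,t)$ and a uniform $u\in[0,3]$. If $u\le1/2$, return $1$. If $1/2<u\le X$, return $0$.
\item $\Set(i,t+1)$. Repeat: draw $o\gets\Set(i,t)$. If $o=\bot$, return it with probability $1/2$. If $o$ is an element, return it if $\Coin(o,t)=1$.
\end{enumerate}
\end{framed}

\begin{lemma}(Exact Sampling.)\label{lem:sampler}
$\Set(i,t)$ has distribution $\mathcal S(i,t)$, and $\Elt(e,t)$ has distribution $\mathcal E(e,t)$. Each reaches the base cases at most $(50h)^t$ times in expectation. Consequently, a bit with mean $\bar w_e$ can be generated at the cost stated in Theorem \ref{thm:cover}.
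\end{lemma}
\begin{proof}
We assume the first two claims for $t$ and prove them for $t+1$. The value $X=\Ratio(o,t)$ always lies in $[(1-\eta^3)^h,(1+\eta)^h]\subseteq[1/2,3]$. Its factors are independent, even if the tuple repeats an index. By \eqref{eq:update}, the $l$-th factor has mean $y_{i_l}(t+1)/y_{i_l}(t)$. Hence
\begin{equation}\label{eq:unbiased}
\mathbb E[X\mid o]=\frac{\text{weight of $o$ in }\mathcal E(e,t+1)}{\text{weight of $o$ in }\mathcal E(e,t)} .
\end{equation}
It follows that one iteration of $\Elt(e,t+1)$ returns $o$ with probability proportional to its weight in $\mathcal E(e,t+1)$, as required.

Averaging \eqref{eq:unbiased} over $o\sim\mathcal E(e,t)$ gives the ratio of the total weights, so $\mathbb E[X]=w_e(t)/w_e(t+1)$. One iteration of $\Coin(e,t)$ returns $1$ with probability $1/6$, and returns some value with probability $\mathbb E[X]/3$. Therefore
\[
\Pr[\Coin(e,t)=1]=\frac1{2\,\mathbb E[X]}=\frac{w_e(t+1)}{2w_e(t)}\ \ge\ \frac16 .
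\]
So $\Set(i,t+1)$ accepts every outcome, including $\bot$, with probability equal to half the ratio of its new weight to its old weight. Its distribution is thus $\mathcal S(i,t+1)$.

In each of the three loops, the iterations are independent and identically distributed, and each ends the loop with probability at least $1/6$. The expected cost of a loop is therefore at most $6$ times that of one iteration. Let $C_t$ bound the expected cost of $\Set$ and $\Elt$ at level $t$. Then $\Elt(e,t+1)$ and $\Coin(e,t)$ each cost at most $6(h+1)C_t$, and $\Set(i,t+1)$ costs at most $6(1+6(h+1))C_t\le50hC_t$. This completes the induction. Every other call has a base case below it within depth $O(T)$, so the remaining work is larger by a factor of at most $O(T)$.

To generate the bit, choose $t$ uniformly from $\{0,\dots,T-1\}$ and report whether $\Elt(e,t)=\bot$. Note that $(50h)^T=(2Y/\xi)^{O(h^4\log h)}$.
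\end{proof}

\section{A Sublinear Time Estimator}

\begin{framed}
\noindent\textbf{Algorithm 3: Estimating the Linear Program.}\\
\textbf{Input:} A metric $(V,d)$, costs $f_i\in[1,K]$, accuracy $\epsilon$, and a parameter $D$.
\begin{enumerate}
\item Run Algorithm 1 on the points one at a time. As soon as the sum of the outputs exceeds $4\cdot3^zn/D$, go to Step 3.
\item If this never happens, return the estimate of Lemma \ref{lem:small}.
\item Put each point in $V_0$ independently with probability $\theta=\epsilon/(KD)$, and compute $c(j,V_0)$ for all $j$. This implicitly defines penalties $p_j\le U:=5^zK$ and a set system, described below.
\item Generate $\lceil100(UD/\epsilon)^2\rceil$ independent bits as follows. Choose $j\in V$ and $u\in[0,U)$ uniformly. If $u\ge p_j$, the bit is $0$. Otherwise use Theorem \ref{thm:cover} to generate a bit with mean $\bar w_e$, where $e$ is the interval of client $j$ that contains $u$.
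\end{enumerate}
\textbf{Output:} $nU$ times the average of the bits.
\end{framed}

We now combine the preceding sections to prove our main theorem.

\begin{theorem}(Sublinear Estimation of the Linear Program.)\label{thm:main}
Fix $z\ge1$ and $\epsilon\in(0,1/2]$. There is $\delta=\Omega_z(\epsilon^4/\log(1/\epsilon))$ and an algorithm that, on every instance with $K\le n^\delta$, runs in $O(n^{2-\delta})$ time and with probability at least $9/10$ outputs a value in $(1\pm\epsilon)\LP$.
\end{theorem}

We analyze Algorithm 3 for large $n$. Our choice of $D$ will satisfy $KD\le n^{3/4}$. Condition on the event that all estimates in Step 1 satisfy Lemma \ref{lem:estimate}. Step 1 takes $\widetilde O(n^2/D)$ time. If Step 2 is reached, it returns a value in $(1\pm3\epsilon)\LP$ in expected time $\widetilde O(Kn^2/D)$. Otherwise, \eqref{eq:radii} and Lemma \ref{lem:radii} bound the sum of the outputs by $4\cdot3^z\LP$, and so
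\begin{equation}\label{eq:large}
\LP\ge n/D .
\end{equation}
We assume \eqref{eq:large} in the analysis of Steps 3 and 4.

\paragraph{Reducing the Degrees.}
Call facility $i$ and client $j$ \emph{adjacent} if $c_{ij}<c(j,V_0)$. Let $\Delta_1=\lceil3\theta^{-1}\ln n\rceil$ and $\Delta_2=\Delta_1/\theta$. The probability that $V_0$ misses the $\Delta_1$ points nearest to $j$ is at most $n^{-3}$. So with probability $1-O(n^{-2})$, every client has degree at most $\Delta_1$ and $|V_0|\le2\theta n$. We condition on this as well. Let $V_1$ be the set of facilities of degree greater than $\Delta_2$. Counting adjacent pairs gives $|V_1|\le\theta n$. By \eqref{eq:large}, opening all of $V_0\cup V_1$ costs at most $3\theta nK\le3\epsilon\,\LP$. Define
\[
p_j=\min\big(p_j^*,\ c(j,V_0\cup V_1)\big),
\]
which is at most $U$ by \eqref{eq:radii}. For any $y$, adding $1$ to $y_i$ for all $i\in V_0\cup V_1$ makes the integrand of \eqref{eq:phi} vanish on $[p_j,p_j^*)$. Since $\LP(p^*)=\LP$, we conclude from Lemma \ref{lem:radii} that
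\begin{equation}\label{eq:reduced}
(1-3\epsilon)\LP\le\LP(p)\le\LP\qquad\text{and}\qquad\sum_jp_j\le15^z\LP .
\end{equation}

\paragraph{Constructing the Set System.}
We use the classical covering formulation of facility location (see \cite{KT90}). If $p_j>0$, the values $c_{ij}<p_j$, which include $c_{jj}=0$, cut $[0,p_j)$ into at most $\Delta_1$ half-open intervals. Each interval of each client is an element $e$, and $\mu_e$ is its length. The element belongs to $A_i$ if $c_{ij}$ is at most its left endpoint. By \eqref{eq:phi}, this system has $\COV=\LP(p)$ and $P=\sum_jp_j$.

If $c_{ij}<p_j$, then $i$ is adjacent to $j$ and $i\notin V_1$. Therefore the hypotheses of Theorem \ref{thm:cover} hold with $\Delta=\Delta_1\Delta_2$ and $Y=U\Delta_2$.

\paragraph{Simulating Probes.}
All values $c(j,V_0)$ are stored. Hence the $n$ distances from a point, which we call its \emph{row}, reveal its neighbors both as a client and as a facility. To find $p_j$ and the intervals of $j$, we read the row of $j$, which gives $\rho_j$. We then read the rows of its at most $\Delta_1$ neighbors, to see which of them lie in $V_1$. Points of $V_1$ that are not adjacent to $j$ do not affect $p_j$. To list $A_i$, we read the row of $i$. If $i\in V_1$ then $A_i$ is empty, and otherwise we process its at most $\Delta_2$ neighbors as above. A probe thus takes $O(\Delta n\log n)$ time.

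\paragraph{Bounding the Error.}
We apply Theorem \ref{thm:cover} with $h=\lceil9\cdot15^z/\epsilon\rceil$ and $\xi=\theta$. Then $9\eta P\le\epsilon\,\LP$ by \eqref{eq:reduced}, and $\xi F\le\epsilon n/D\le\epsilon\,\LP$ by \eqref{eq:large}. So $Z=\sum_e\mu_e\bar w_e$ is within $2\epsilon\,\LP$ of $\LP(p)$. Each bit in Step 4 has mean $Z/(nU)$. By Chebyshev's inequality, the output is within $\epsilon n/D\le\epsilon\,\LP$ of $Z$ with probability at least $99/100$. Together with \eqref{eq:reduced}, this places the output in $(1\pm6\epsilon)\LP$.

\paragraph{Running Time.}
Step 3 takes $O(n^2/D)$ time. The number of bits and the quantities $\Delta$, $Y$ and $1/\xi$ are all bounded by a fixed polynomial in $KD\log n$. Step 4 therefore takes expected time $O(n(KD\log n)^a)$, for some $a\ge1$ with $a=O(h^4\log h)$. Let $\delta_0=1/(3a+1)$ and $D=n^{2\delta_0}$. For $K\le n^{\delta_0}$, the total expected time is
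\[
\widetilde O\big(Kn^2/D+n(KD)^a\big)=\widetilde O\big(n^{2-\delta_0}+n^{1+3a\delta_0}\big)=\widetilde O(n^{2-\delta_0}).
\]
We take $\delta=\delta_0/2$ and stop the algorithm after $n^{2-\delta}$ steps. By Markov's inequality, this adds $o(1)$ to the failure probability. Replacing $\epsilon$ by $\epsilon/6$ proves Theorem \ref{thm:main}.\qed

\medskip
To pass to the integral optimum, we use the following consequence of \cite[Theorem 1.1]{HMM26}.

\begin{theorem}(Integrality Gap.)
Every metric facility location instance with rational input satisfies $\LP\le\OPT\le\gamma\,\LP$.
\end{theorem}

Running Theorem \ref{thm:main} with $z=1$ and accuracy $\epsilon/4$, and multiplying the result by $\gamma/(1-\epsilon/4)$, gives the following.

\begin{corollary}(Sublinear Facility Location.)\label{cor:main}
For every $\epsilon\in(0,1/2]$ there is $\delta=\Omega(\epsilon^4/\log(1/\epsilon))$ such that, whenever $K\le n^\delta$, a factor-$(\gamma+\epsilon)$ estimate of $\OPT$ can be computed with probability at least $9/10$ in $O(n^{2-\delta})$ time.
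\end{corollary}

\subsection{$k$-Median and $k$-Means}

For real $\kappa\ge1$, let $\LP_\kappa$ be the minimum of $\sum_{i,j}c_{ij}x_{ij}$ under the constraints of $\LP$ together with $\sum_iy_i\le\kappa$. For $z=1$ and $z=2$, these are the standard relaxations of $k$-median and $k$-means with centers in $V$. Some slack in $k$ is needed for a sublinear algorithm, since for $k=n-1$ the optimum is determined by the closest pair.

\begin{theorem}(Clustering for All $k$.)\label{thm:kmedian}
Fix $z\ge1$ and $\epsilon\in(0,1/2]$. Suppose that all distances between distinct points lie in a known interval $[1,\Gamma]$, where $\Gamma\ge2$. For some $\delta=\Omega_z(\epsilon^4/\log(1/\epsilon))$, we can compute $Z_1,\dots,Z_n$ in $\widetilde O(n^{2-\delta}\log\Gamma)$ time such that, with probability at least $9/10$,
\[
(1-\epsilon)\LP_{(1+\epsilon)k}\le Z_k\le\LP_k\qquad\text{for all }k .
\]
\end{theorem}
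\begin{proof}
When all opening costs equal $\lambda$, the facility location program has value $\FL(\lambda)=\min_{\kappa\ge1}(\lambda\kappa+\LP_\kappa)$. For each power $\lambda$ of $1+\epsilon/4$ in $[1,n\Gamma^z/\epsilon]$, we compute $\widehat{\FL}(\lambda)\in[(1-\epsilon/4)\FL(\lambda),\FL(\lambda)]$ by Theorem \ref{thm:main}. We take medians of repetitions so that all these estimates hold together. Let
\[
Z_k=\max_\lambda\big(\widehat{\FL}(\lambda)-\lambda k\big)_+ .
\]
Since $\FL(\lambda)\le\lambda k+\LP_k$, we have $Z_k\le\LP_k$.

Let $k'=(1+\epsilon)k$. If $k'\ge n$ then $\LP_{k'}=0$, so assume $k'<n$. The function $\kappa\mapsto\LP_\kappa$ is convex. Let $-\lambda^*$ be a subgradient at $k'$, so that $\LP_\kappa\ge\LP_{k'}-\lambda^*(\kappa-k')$ for all $\kappa\ge1$. Taking $\kappa=1$ gives $\lambda^*\le n\Gamma^z/\epsilon$. Client $j$ pays at least $1-y_j$, so $\LP_{k'}\ge n-k'$, and taking $\kappa=n$ gives $\lambda^*\ge1$. The subgradient inequality also shows that $\FL(\lambda^*)=\lambda^*k'+\LP_{k'}$. For the largest grid value $\lambda\le\lambda^*$ we have $\FL(\lambda)\ge\FL(\lambda^*)/(1+\epsilon/4)$, and therefore
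\[
Z_k\ge(1-\epsilon/2)(\lambda^*k'+\LP_{k'})-\lambda^*k\ge(1-\epsilon/2)\LP_{k'} .\qedhere
\]
\end{proof}

Let $\OPT_k$ be the optimal $k$-median cost. Byrka et al.\ \cite{BGH26} show that $\OPT_{k+c}\le1.9999\,\LP_k$ for an absolute constant $c$. For sufficiently small $\epsilon$, we therefore obtain $\OPT_{\lceil(1+\epsilon)k\rceil+c}\le2Z_k\le2\,\OPT_k$.

\section{Lower Bounds}

In this section we show that the factor $\gamma$ is optimal. We take $z=1$. For $\ell\in\{2,3\}$, let $\gamma_\ell$ solve $\gamma_\ell=1+(\ell-1)e^{-\gamma_\ell}$, so that $\gamma_3=\gamma$ and $\gamma_2=1.278\ldots$. The passage from coverage to facility location, which produces these constants, is due to Guha and Khuller \cite{GK99}.

\begin{theorem}(Quadratic Lower Bound.)\label{thm:lower}
For every $\epsilon>0$ there is a constant $K_0$ such that any algorithm that computes a factor-$(\gamma-\epsilon)$ estimate with probability at least $2/3$, on all instances with $K\le K_0$, makes $\Omega_\epsilon(n^2)$ queries. For $K=1$, the same holds for factor $\gamma_2-\epsilon$.
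\end{theorem}

Let $q\ge5$ be a prime, chosen large in terms of $\epsilon$. Every large $n$ can be written as $n=M+qN$ with
\[
(1-2/q)\,q^3N\le M\le(1-1/q)\,q^3N .
\]
There are $M$ \emph{elements}, and $qN$ \emph{sets} indexed by $[N]\times\mathbb F_q$. A \emph{skeleton} assigns a variable $v(e,a)\in[N]$ to each element $e$ and each position $a\in\mathbb F_q$. Given \emph{shifts} $b_e\in\mathbb F_q^q$, element $e$ is covered by the sets $(v(e,a),b_{e,a})$ for $a\in\mathbb F_q$. Within a collection of elements, a position $(e,a)$ is \emph{private} if its variable occurs at no other position of the collection. We fix a skeleton from the following lemma, which is proved in the Appendix.

\begin{lemma}(Skeleton.)\label{lem:skeleton}
There is $\nu=\nu(q)\in(0,1]$ such that for all large $N$, some skeleton has the following properties.
\begin{enumerate}
\item Every variable occurs at no more than $4q^6$ positions.
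\item Every nonempty collection of at most $\nu N$ elements contains an element with at least $q-2$ private positions.
\item For uniformly random shifts, with probability $1-o(1)$, every family $S$ of sets leaves at least $(\exp(-|S|/N)-4/q)M$ elements uncovered.
\end{enumerate}
\end{lemma}

\paragraph{Two Distributions.}
In the \emph{random} distribution, the shifts are uniform and independent. In the \emph{planted} distribution, we choose $x\in\mathbb F_q^N$ and $u_e,u_e'\in\mathbb F_q$ uniformly and independently, and set
\[
b_{e,a}=x_{v(e,a)}+u_e+a\,u_e' .
\]
The $N$ sets $(v,x_v)$ then cover every element with $u_e'\ne0$. With probability $1-o(1)$, they miss at most $2M/q$ elements.

We claim that the planted shifts of any collection of at most $\nu N$ elements are uniform and independent. Take an element $e$ of the collection and $q-2$ of its private positions. Condition on everything except $u_e$, $u_e'$ and the values of $x$ at the variables of these positions. This fixes the shifts of the other elements in the collection. The map from the $q$ free values to $b_e$ is a bijection: the two remaining positions determine $u_e$ and $u_e'$, and each private position then determines its value of $x$. So $b_e$ is uniform and independent of the other shifts. The claim follows by removing $e$ and repeating.

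\paragraph{The Metric.}
The points are the elements and the sets. An element is at distance $1$ from each set that covers it. Any two sets are at distance $2$, as are two elements covered by a common set. All other pairs are at distance $\ell$. This is a metric, since nonzero distances lie in $\{1,2,3\}$ and the ends of a path of two unit distances are at distance $2$.

Let $\lambda=\gamma_\ell-1$ and $f=\lambda M/N$, and note that $f\ge2$. Opening a set costs $f$. Opening an element costs $(q+1)f$ if $\ell=3$, and $f$ if $\ell=2$. Thus $K=q+1$ and $K=1$, respectively.

\paragraph{The Gap.}
In the planted case, we open the sets $(v,x_v)$. With probability $1-o(1)$, this gives
\begin{equation}\label{eq:yes}
\OPT\le\lambda M+M+4M/q+2qN\le\big(\gamma_\ell+O(1/q)\big)M .
\end{equation}

Next, we observe that for any solution there is a family $S$ of sets such that the solution costs at least
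\[
f|S|+M+(\ell-1)\cdot|\{e:e\text{ is not covered by }S\}| .
\]
For $\ell=2$, let $S$ consist of the open sets. An open element pays $f\ge2$. Any other element pays at least $1$, and pays $2$ if it is not covered by $S$. For $\ell=3$, we also put in $S$ all sets that cover an open element. The opening cost of an element is at least $qf+1$, which pays for these sets and for its own unit. Any other element pays at least $1$, and if it is not covered by $S$ then it is at distance $3$ from every open point.

By Lemma \ref{lem:skeleton}, in the random case we have with probability $1-o(1)$
\begin{equation}\label{eq:no}
\frac{\OPT}M\ge\min_{\beta\ge0}\big(\lambda\beta+1+(\ell-1)\exp(-\beta)\big)-\frac8q=\gamma_\ell^2-\frac8q .
\end{equation}
Here the function being minimized is convex, and its derivative vanishes at $\beta=\gamma_\ell$. For large $q$, \eqref{eq:yes} and \eqref{eq:no} show that a factor-$(\gamma_\ell-\epsilon)$ estimator distinguishes the two distributions with advantage at least $1/3-o(1)$.

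\paragraph{Counting Queries.}
We assign names to the elements by a uniformly random bijection. The opening costs reveal only which points are elements. By fixing its random bits, it suffices to consider a deterministic algorithm that makes $Q$ queries.

Call a pair of points \emph{close} if it consists of two elements that share a variable, or of an element and a set whose variable occurs in that element. Closeness depends only on the skeleton, and every point is close to at most $\Delta_0=4q^7$ elements. A query is a \emph{discovery} if its pair is close and contains an element that has not yet been discovered. Its elements then become discovered, and we reveal their identities and shifts to the algorithm. Every answer is determined by the revealed information. Indeed, in a query that is not a discovery, either all elements involved were discovered earlier, or the distance is $\ell$.

Let $s=\lfloor\nu N/2\rfloor$, so that $2s\le M/2$. We first fix the shifts, and bound the probability over the names of making $s$ discoveries. There are at most $\binom Qs$ choices for the times of the first $s$ discoveries. Given these times and the identities revealed so far, the pair of names queried at the next such time is determined. If it contains one undiscovered name, at most $\Delta_0$ identities make the pair close. If it contains two, at most $M\Delta_0$ pairs of identities do. A random bijection takes $r\le2s$ prescribed values with probability at most $(2/M)^r$. Summing over all sequences of identities, the probability is at most
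\[
\binom Qs\Big(\frac{4\Delta_0}M\Big)^s\le\Big(\frac{12\Delta_0Q}{sM}\Big)^s ,
\]
which is at most $2^{-s}$ when $Q\le sM/(24\Delta_0)$.

Now we fix the names instead, and halt the algorithm at its $s$-th discovery. The halted algorithm is a decision tree that reads at most $2s\le\nu N$ of the vectors $b_e$. By the claim above, each of its leaves is equally likely under the two distributions. Hence an algorithm with $Q\le sM/(24\Delta_0)$ has advantage at most $2\cdot2^{-s}$. Since $sM/(24\Delta_0)=\Omega_q(n^2)$, this proves Theorem \ref{thm:lower}.\qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:skeleton}]
We start with $M_0=q^3N$ elements, and choose all variables $v(e,a)$ uniformly and independently. We then delete elements until $M$ remain.

For the first property, fix a position. The expected number of other positions with the same variable is at most $q^4$. By Markov's inequality and a union bound over the positions of an element, the element contains a variable with more than $4q^6$ occurrences with probability at most $1/(4q)$. So with probability at least $3/4$, there are at most $M_0/q\le M_0-M$ such elements, and we can delete all of them.

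For the second property, suppose that each of $s$ elements has at least three positions that are not private among these elements. Order their $qs$ positions. At least $3s/2$ positions then repeat the variable of an earlier position. For fixed elements and $qs\le N$, this has probability at most $2^{qs}(qs/N)^{3s/2}$. By a union bound, the property fails with probability at most
\[
\sum_{1\le s\le\nu N}\Big(\frac{3M_0}s\Big)^s2^{qs}\Big(\frac{qs}N\Big)^{3s/2}=\sum_{1\le s\le\nu N}\Big(3\cdot2^qq^{9/2}\sqrt{s/N}\Big)^s .
\]
Choose $\nu\le1/q$ so that the base of each term is at most $1/2$. The $s$-th term is then at most $2^{-s}$, and it tends to zero for fixed $s$. Hence the sum is $o(1)$. Deleting elements preserves this property.

For the third property, choose the shifts uniformly as well, and fix a family $S$ of $\beta N$ sets, where $0\le\beta\le q$. The $M_0$ elements are uncovered independently, each with probability
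\[
(1-\beta/q)^q\ \ge\ \exp(-\beta)(1-\beta^2/q^2)^q\ \ge\ \exp(-\beta)(1-\beta^2/q)\ \ge\ \exp(-\beta)-1/q .
\]
By Hoeffding's inequality, fewer than $(\exp(-\beta)-2/q)M_0$ elements are uncovered with probability at most $\exp(-2M_0/q^2)=\exp(-2qN)$. There are $2^{qN}$ families, so the probability that any of them fails is at most $\exp(-qN)$. By Markov's inequality, for all but an $o(1)$ fraction of skeletons the failure probability over the shifts is $o(1)$. After we delete at most $2M_0/q$ elements, at least $(\exp(-\beta)-4/q)M_0$ uncovered elements remain. This implies the stated bound, which is trivial when the factor is negative.

For large $N$, all three properties therefore hold together with positive probability.
\end{proof}

\end{document}
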